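\documentclass{amsart}
\usepackage[margin=2.3cm,letterpaper]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\pp}{\mathbin\square}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathrm L}}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
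\newcommand{\sMod}{\mathbf{sMod}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\Ar}{\mathbf{Ar}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}

\begin{document}

\title{Symmetric powers under saturation and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pavlov and Scholbach proved that symmetric flatness and symmetric h-monoidality are stable under weak saturation and monoidal left Bousfield localization, subject to smallness and flatness hypotheses. We determine how far these hypotheses can be removed. In a symmetric h-monoidal model category, symmetric flatness is stable under saturation as soon as weak equivalences are stable under coproducts, and a pointed category can be symmetric flat only if they are. We give an exact criterion for symmetric h-monoidality to localize. It is met by every monoidal localization of simplicial presheaves, which answers the question of Pavlov and Scholbach about the Joyal model structure. It is met by every localization of simplicial modules over a Noetherian ring of dimension at most one, and this bound is sharp. For homological localizations over any commutative ring it is equivalent to compatibility with Frobenius.
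\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Free algebras over a symmetric operad in a symmetric monoidal model category $\C$ are assembled from the functors
\begin{equation}\label{eq:P}
P_Y(X)=Y\ot_{\Sigma_n}X^{\ot n},
\end{equation}
where $Y$ is an object with an action of $\Sigma_n$. These are strict quotients, so there is no formal reason for them to respect weak equivalences in either variable. Pavlov and Scholbach \cite{PS} isolated two properties that control them. \emph{Symmetric h-monoidality} asks that maps of the form $Y\ot_{\Sigma_n}s^{\pp n}$ be (acyclic) h-cofibrations for (acyclic) cofibrations $s$. \emph{Symmetric flatness} asks that $y\pp_{\Sigma_n}s^{\pp n}$ be a weak equivalence whenever $y$ is one. Under smallness assumptions, the first property gives model structures on algebras over all colored operads, and the second gives rectification \cite{PSoperads}.

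The main results of \cite{PS} propagate these properties. Both can be tested on generating cofibrations, provided that $\C$ is left proper and satisfies a compactness condition called pretty smallness \cite[Theorem~4.3.7]{PS}. Symmetric h-monoidality passes to a monoidal left Bousfield localization, provided that the localization is pretty small, quasi-tractable and symmetric flat \cite[Theorem~6.5]{PS}. The last hypothesis is severe: simplicial sets, simplicial presheaves and simplicial abelian groups are not symmetric flat. Thus \cite[\S\S7.1--7.2]{PS} treats local model structures only for sites with enough points, and asks whether the Joyal model structure is symmetric h-monoidal.

In this paper we find out which of these hypotheses are needed. For symmetric flatness, compactness can be replaced by a condition on coproducts.

\begin{theorem}[Theorem \ref{thm:flat}]\label{intro:flat}
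Let $\C$ be symmetric h-monoidal, with weak equivalences stable under coproducts. Then the symmetric flat cofibrations form a weakly saturated class, and symmetric flatness of $\C$ can be tested on generating cofibrations or on homotopy generators. Conversely, in a pointed symmetric flat category weak equivalences are stable under coproducts.
\end{theorem}

The unconditional statement is false. Neither of the two properties can be tested on generators in an arbitrary left proper combinatorial category, and neither hypothesis of Theorem~\ref{intro:flat} can be omitted (\S\ref{sec:complete}).

For localizations we obtain a criterion that involves neither compactness nor symmetric flatness.

\begin{theorem}[Theorems \ref{thm:loc} and \ref{thm:locflat}]\label{intro:loc}
Let $\D$ be a left Bousfield localization of a symmetric h-monoidal category $\C$.
\begin{enumerate}[(i)]
\item Suppose that $\D$ is generated by a class $T$ of maps between cofibrant objects and that its weak equivalences are stable under coproducts. Then $\D$ is symmetric h-monoidal if and only if all maps $P_Y(t)$, $t\in T$, are weak equivalences in $\D$.
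\item If $\D$ is monoidal and one of $\C$, $\D$ is symmetric flat, then $\D$ is symmetric flat and symmetric h-monoidal, with no further hypothesis.
\end{enumerate}
\end{theorem}

One would like to conclude that symmetric h-monoidality passes to every monoidal localization. The next two theorems decide this for the basic examples of \cite{PS}.

\begin{theorem}[Theorem \ref{thm:presheaves}, Corollary \ref{cor:joyal}]\label{intro:presheaves}
Every monoidal left Bousfield localization of (pointed) simplicial presheaves is symmetric h-monoidal. So is the Joyal model structure.
\end{theorem}

\begin{theorem}[Theorems \ref{thm:dimone}, \ref{thm:homological} and \ref{thm:dimtwo}]\label{intro:modules}
Let $\sMod_R$ be the category of simplicial modules over a commutative ring $R$.
\begin{enumerate}[(i)]
\item If $R/p$ is Noetherian of dimension at most one for every prime $p$, then every left Bousfield localization of $\sMod_R$ is symmetric h-monoidal.
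\item This fails for a polynomial ring in two variables over a suitable field.
\item The localization at a homology theory $E\Lot_R-$ is symmetric h-monoidal if and only if, for every prime $p$, pullback along the Frobenius $R\to R/p$ preserves $E$-acyclic modules. This always holds for Noetherian $R$, but not for all $R$.
\end{enumerate}
\end{theorem}

After recalling what we need about model categories in \S\ref{sec:model}, we prove Theorem~\ref{intro:flat} in \S\ref{sec:symmetric} and Theorem~\ref{intro:loc} in \S\ref{sec:loc}. The method is to show that the relevant classes are invariant under weak equivalence. Transfinite compositions can then be traded for coproducts and homotopy pushouts. The filtrations we use come from \cite{GG,PS}. For the ordinary symmetric powers, i.e., $Y=1$, localization criteria like Theorem~\ref{intro:loc}(i) are due to Gorchinskiy and Guletski\u\i\ \cite[\S6]{GG} and to White \cite{White}, who assume that the maps $s^{\pp n}/\Sigma_n$ are cofibrations. The paper \cite{GG} also treats symmetric powers of motivic spaces.

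The examples occupy \S\ref{sec:examples}. There we follow Dror Farjoun \cite[Chapter~4]{Farjoun} in comparing strict orbits with homotopy colimits by means of fixed points, as he did for symmetric products of spaces. We use the family of intransitive subgroups of $\Sigma_n$, familiar from the symmetric power filtration of the sphere spectrum \cite{Lesh}. That Frobenius governs the descent of $\Sym^n$ to a localization of modules was observed by Clausen and Scholze for analytic rings \cite[Appendix to Lecture~XII]{CS}; this descent is an axiom in the recent work \cite{BHK}. Theorem~\ref{intro:modules}(iii) is an analogue for arbitrary $Y$, with a converse. Parts (i) and (ii) concern arbitrary unstable localizations, whose weak equivalences cannot be recognized from their cofibers.

\section{Model categories}\label{sec:model}

Model categories are complete and cocomplete and have functorial factorizations. Cofibrant replacement is denoted $Q$. As in \cite{PS}, a symmetric monoidal model category is closed and satisfies the pushout product axiom, and no unit axiom is imposed.

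A map is an \emph{h-cofibration} if cobase change along it preserves weak equivalences \cite{BB}. In a left proper model category these are the maps along which all pushouts are homotopy pushouts, so the gluing lemma applies to them. In that case (acyclic) h-cofibrations are stable under composition, cobase change and retracts \cite[Lemma~2.5]{PS}.

A \emph{left Bousfield localization} of $\C$ is a model structure $\D$ on the same category with the same cofibrations and more weak equivalences. We call the latter \emph{$\D$-equivalences}. They are stable under homotopy colimits formed in $\C$. If $\C$ is left proper, then so is $\D$, and h-cofibrations of $\C$ are h-cofibrations of $\D$, because the identity $\C\to\D$ preserves homotopy pushouts \cite[Proposition~6.4]{PS}.

The following standard fact is our substitute for compactness.

\begin{lemma}\label{lem:hocolim}
Let $\mathcal X$ be a class of cofibrant objects in a model category. Suppose that $\mathcal X$ contains every cofibrant object weakly equivalent to one of its members, and that it is closed under coproducts and under pushouts of spans in $\mathcal X$ one of whose legs is a cofibration. Then $\mathcal X$ is closed under all homotopy colimits, in particular under colimits of cocontinuous chains of cofibrations.
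\end{lemma}

\begin{proof}
Homotopy colimits compute colimits in the underlying $\infty$-category \cite[\S7.9]{CisinskiBook}. There $\mathcal X$ spans a full subcategory closed under coproducts and pushouts, hence under all colimits \cite[Propositions~4.4.2.6 and~4.4.2.7]{HTT}.
\end{proof}

\section{Symmetricity properties}\label{sec:symmetric}

Throughout this section $\C$ is a symmetric monoidal model category.

\subsection{Equivariant maps}

For a finite group $G$, let $G\C$ be the category of $G$-objects, and write $\ot_G$ and $\pp_G$ for the coinvariants of the tensor product and of the pushout product. For a finite family of maps $s=(s_i)$ and a multi-index $m=(m_i)$, put $\Sigma_m=\prod\Sigma_{m_i}$ and let $s^{\pp m}$ be the pushout product of the maps $s_i^{\pp m_i}$.

\begin{definition}
A map $g$ in $G\C$ is a \emph{strong equivalence} (a \emph{strong h-cofibration}) if $Y\ot_Gg$ is a weak equivalence (an h-cofibration) for all $Y\in G\C$. It is \emph{flat} if $y\pp_Gg$ is a weak equivalence for every map $y$ in $G\C$ that is a weak equivalence in $\C$.

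A map $f$ in $\C$ is a \emph{symmetric equivalence} if $f^{\ot n}$ is a strong equivalence in $\Sigma_n\C$ for all $n\ge1$, i.e., if all maps $P_Y(f)$ are weak equivalences. A cofibration $s$ is \emph{symmetric flat} if $s^{\pp n}$ is flat in $\Sigma_n\C$ for all $n\ge1$.
\end{definition}

For external products there are isomorphisms
\[
Y\ot_{G\times H}(Z\ot g)=(Y\ot_GZ)\ot_Hg,\qquad y\pp_{G\times H}(g\pp g')=(y\pp_Gg)\pp_Hg',
\]
and for $H\subset G$ we have $Y\ot_G(G\cdot_HZ)=Y\ot_HZ$. Hence strong equivalences and strong h-cofibrations are preserved by restriction to subgroups, by induction, and by external tensor product with any object. Flat maps are preserved by induction and by external pushout products. In particular, $s^{\pp m}$ is flat for any family $s$ of symmetric flat cofibrations and any $m\ne0$. So $\C$ is \emph{symmetric flat} in the sense of \cite{PS} exactly when each cofibration is symmetric flat.

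The category $\C$ is \emph{symmetric h-monoidal} if
\begin{equation}\label{eq:H}
\text{$s^{\pp m}$ is a strong h-cofibration for every finite family $s$ of cofibrations and every $m\ne0$,}
\end{equation}
and $s^{\pp m}$ is moreover a strong equivalence when all $s_i$ are acyclic. Condition \eqref{eq:H} implies that $\C$ is left proper.

\subsection{Pushout powers}

We use three properties of $s^{\pp n}$ for an integer $n\ge1$. All are natural and $\Sigma_n$-equivariant.
\begin{enumerate}[(P1)]
\item If $s'$ is a cobase change of $s$, then $s'^{\pp n}$ is a cobase change of $s^{\pp n}$ \cite[Proposition~3.1.5]{PS}.
\item For composable maps $u,v$, the map $(vu)^{\pp n}$ is a composition of cobase changes of the maps $\Sigma_n\cdot_{\Sigma_{n-k}\times\Sigma_k}(u^{\pp(n-k)}\pp v^{\pp k})$ for $k=0,\dots,n-1$, followed by $v^{\pp n}$ \cite[\S4]{GG}, \cite[Lemma~4.3.5]{PS}.
\item $(\coprod s_i)^{\pp n}=\coprod_m\Sigma_n\cdot_{\Sigma_m}s^{\pp m}$, where $m$ runs over the multi-indices with sum $n$. The same holds with $\ot$ in place of $\pp$.
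\end{enumerate}
Applying (P2) to $\emptyset\to A\xrightarrow{s}B$ gives a filtration
\begin{equation}\label{eq:filtration}
A^{\ot n}=F_0\to F_1\to\dots\to F_{n-1}\xrightarrow{s^{\pp n}}F_n=B^{\ot n},
\end{equation}
in which $F_{k-1}\to F_k$ is a cobase change of $\Sigma_n\cdot_{\Sigma_{n-k}\times\Sigma_k}(A^{\ot(n-k)}\ot s^{\pp k})$.

The next lemma does not use the pushout product axiom. This will allow us to apply it to localizations not yet known to be monoidal.

\begin{lemma}\label{lem:gluing}
Assume \eqref{eq:H}.
\begin{enumerate}[(i)]
\item A cofibration $s$ is a symmetric equivalence if and only if all $s^{\pp n}$, $n\ge1$, are strong equivalences. Such cofibrations are stable under cobase change. The category $\C$ is symmetric h-monoidal if and only if all acyclic cofibrations are symmetric equivalences.
\item If both components of a map of cofibrations $s\to s'$ are symmetric equivalences, then both components of $s^{\pp n}\to s'^{\pp n}$ are strong equivalences.
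\item Consider a map of spans $(B\xleftarrow{s}A\to X)\to(B'\xleftarrow{s'}A'\to X')$, where $s$ and $s'$ are cofibrations. If its three components are symmetric equivalences, then so is the map of pushouts.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Suppose that $s^{\pp k}$ is a strong equivalence for $1\le k<n$. Then $Y\ot_{\Sigma_n}-$ turns all steps of \eqref{eq:filtration} but the last into cobase changes of acyclic h-cofibrations. Thus $s^{\ot n}$ is a strong equivalence if and only if $s^{\pp n}$ is. Induction gives the first claim, and (P1) gives the second.

For the third claim it remains to pass to multi-indices. Write $s^{\pp m}=g\pp g'$ with $g=s_1^{\pp m_1}$ and $m_1>0$. Both $g\ot\dom g'$ and $g\ot\cod g'$ are strong h-cofibrations and strong equivalences. The second is a cobase change of the first followed by $g\pp g'$, so $g\pp g'$ is a strong equivalence.

(ii) and (iii): Consider \eqref{eq:filtration} for $X\to B\sqcup_AX$ and for its primed version. By (P1), the $k$th step is a cobase change of the map induced from $X^{\ot(n-k)}\ot s^{\pp k}$. The gluing lemma shows that $F_k\to F'_k$ is a strong equivalence if (ii) holds for all exponents up to $k$. Taking $X=A$, $X'=A'$ and $k=n-1$ proves (ii) by induction on $n$. Taking $k=n$ then proves (iii).
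\end{proof}

The following lemma lets us dispense with tractability.

\begin{lemma}\label{lem:source}
Let $\C$ be symmetric h-monoidal.
\begin{enumerate}[(i)]
\item For any $A\in\C$, weak equivalences between cofibrant objects of $A/\C$ are symmetric equivalences.
\item Every cofibration $s$ factors as $ws'$, where $w$ is a symmetric equivalence and $s'$ is a cobase change of a cofibration $\tilde s$ between cofibrant objects that is weakly equivalent to $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Ken Brown's lemma for $P_Y\colon A/\C\to\C$, together with Lemma~\ref{lem:gluing}(i). For (ii), let $\tilde s\colon\tilde A\to\tilde B$ be a cofibrant replacement of $s\colon A\to B$ in the projective model structure on the arrow category $\Ar(\C)$. By left properness $w\colon A\sqcup_{\tilde A}\tilde B\to B$ is a weak equivalence, and (i) applies to it.
\end{proof}

\subsection{Saturation without compactness}

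A class of cofibrant objects is a class of \emph{homotopy generators} if it generates all objects under weak equivalences and homotopy colimits.

\begin{theorem}\label{thm:flat}
Let $\C$ be symmetric h-monoidal and let $\cF$ be its class of symmetric flat cofibrations.
\begin{enumerate}[(i)]
\item If $\cF$ contains $\emptyset\to X$ for every cofibrant $X$, then $\C$ is symmetric flat.
\item Suppose that weak equivalences are stable under coproducts. Then $\cF$ is weakly saturated. The category $\C$ is symmetric flat if $\cF$ contains a class of generating cofibrations, or if it contains $\emptyset\to X$ for all $X$ in a class of homotopy generators.
\item If $\C$ is pointed and symmetric flat, then weak equivalences are stable under coproducts.
\end{enumerate}
\end{theorem}

\begin{proof}
A strong h-cofibration $g\colon A\to B$ in $G\C$ is flat if and only if, for each weak equivalence $Y\to Y'$ of $G$-objects, the square
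\[
\begin{array}{ccc}
Y\ot_GA&\longrightarrow&Y\ot_GB\\
\downarrow&&\downarrow\\
Y'\ot_GA&\longrightarrow&Y'\ot_GB
\end{array}
\]
is a homotopy pushout. The pasting law for homotopy pushouts has two consequences. Flat strong h-cofibrations are stable under cobase change. And if $g,h$ are composable strong h-cofibrations with $g$ flat, then $h$ is flat if and only if $hg$ is. We deduce three properties of $\cF$.
\begin{enumerate}[(a)]
\item $\cF$ is stable under retracts, and by (P1) under cobase change.
\item If $u,v$ are composable cofibrations and $u\in\cF$, then $v\in\cF$ if and only if $vu\in\cF$. Indeed, if $v^{\pp k}$ is flat for $1\le k<n$, then (P2) writes $(vu)^{\pp n}$ as a flat strong h-cofibration followed by $v^{\pp n}$. Now use induction on $n$.
\item If both components of a map of cofibrations $s\to s'$ are symmetric equivalences, then $s\in\cF$ if and only if $s'\in\cF$. Indeed, the squares above for $s^{\pp n}$ and $s'^{\pp n}$ are weakly equivalent by Lemma~\ref{lem:gluing}(ii).
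\end{enumerate}

(i): By (b), $\cF$ contains all cofibrations between cofibrant objects. By (a), (c) and Lemma~\ref{lem:source}(ii), it contains all cofibrations.

(ii): By (P3), $y\pp_{\Sigma_n}(\coprod s_i)^{\pp n}=\coprod_my\pp_{\Sigma_m}s^{\pp m}$. So $\cF$ is stable under coproducts. Fix $A\in\C$ and let $\mathcal X_A$ be the class of objects of $A/\C$ whose structure map lies in $\cF$. We check the hypotheses of Lemma~\ref{lem:hocolim}. Invariance under weak equivalence follows from (c) and Lemma~\ref{lem:source}(i). The structure map of a coproduct in $A/\C$ is a cobase change of the coproduct of the structure maps. Finally, let $X_1\leftarrow X_0\to X_2$ be a span in $\mathcal X_A$ whose left leg is a cofibration. That leg is in $\cF$ by (b), so the pushout is in $\mathcal X_A$ by (a) and (b).

Hence $\mathcal X_A$ is closed under homotopy colimits in $A/\C$. By transfinite induction and (b), $\cF$ is stable under transfinite composition, so it is weakly saturated. The claim about homotopy generators follows from the case $A=\emptyset$ and (i).

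(iii): We only use that tensoring with a cofibrant object preserves weak equivalences. For any $Z$, the maps from $Q1\ot QZ$ to $Q1\ot Z$ and to $QZ$ are weak equivalences, hence so is $Q1\ot Z\to Z$. If $z$ is a weak equivalence and $I$ is a set, then $Q1\ot\coprod_Iz=(\coprod_IQ1)\ot z$ is a weak equivalence. Therefore so is the copower $\coprod_Iz$.

Acyclic cofibrations are stable under coproducts, so it suffices to treat a family $(y_i)_{i\in I}$ of acyclic fibrations. Their product $z$ is an acyclic fibration. As $\C$ is pointed, each $y_i$ is a retract of $z$. Thus $\coprod y_i$ is a retract of $\coprod_Iz$.
\end{proof}

\begin{remark}
The hypothesis of (ii) holds whenever $\C$ is h-monoidal, pretty small and flat, as in the situation of \cite{PS}. Indeed, each $Z$ is naturally equivalent to $Q1\ot Z$, and $\emptyset\to Q1\ot Z$ is an h-cofibration. So finite coproducts preserve weak equivalences, and filtered colimits do so by \cite[Lemma~2.2]{PS}. Proposition~\ref{prop:complete} shows that the hypothesis is strictly weaker.
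\end{remark}

Pretty smallness can be removed in the same way from the transfer of symmetric flatness \cite[Theorem~5.7(ii)]{PS}. We state the case of modules.

\begin{corollary}
Let $\C$ be cofibrantly generated and symmetric flat, and suppose that it is pointed or that its weak equivalences are stable under coproducts. Let $R$ be a commutative monoid such that the transferred model structure on $\Mod_R$ exists and is symmetric h-monoidal. Then $\Mod_R$ is symmetric flat.
\end{corollary}

\begin{proof}
The forgetful functor preserves colimits, so weak equivalences of modules are stable under coproducts; in the pointed case use the proof of Theorem~\ref{thm:flat}(iii). It sends $y\pp_{\Sigma_n}(R\ot s)^{\pp n}$, formed over $R$, to $y\pp_{\Sigma_n}s^{\pp n}$. Apply Theorem~\ref{thm:flat}(ii) to the generating cofibrations $R\ot s$.
\end{proof}

\section{Left Bousfield localization}\label{sec:loc}

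In this section $\C$ is symmetric h-monoidal and $\D$ is a left Bousfield localization of $\C$. By \S\ref{sec:model}, $\D$ satisfies \eqref{eq:H}.

\begin{definition}
A class $T$ of maps between cofibrant objects \emph{generates} $\D$ if the $\D$-equivalences between cofibrant objects form the smallest class that contains $T$ and the $\C$-equivalences between cofibrant objects, and is closed under two-out-of-three, tensor products with cofibrant objects, and homotopy colimits in $\Ar(\C)$.
\end{definition}

For example, if $\C$ is combinatorial, a set $T$ generates the monoidal localization $\mathrm L_T^\ot\C$ \cite[Proposition~5.5.4.15]{HTT}. Note also that $\D$-equivalences are stable under coproducts whenever $\C$-equivalences are, since coproducts are then homotopy coproducts.

\begin{theorem}\label{thm:loc}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\D$ is a monoidal model category and is symmetric h-monoidal.
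\item Every functor $P_Y$ sends acyclic cofibrations of $\D$ between cofibrant objects to $\D$-equivalences.
\end{enumerate}
If $T$ generates $\D$ and $\D$-equivalences are stable under coproducts, these are also equivalent to the following.
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item Every functor $P_Y$ sends the maps in $T$ to $\D$-equivalences.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:source}(i) for $\D$ shows that (a) implies (b) and (c).

Assume (b), and let $s$ be an acyclic cofibration of $\D$. Write $s=ws'$ using Lemma~\ref{lem:source}(ii) in $\C$. By (b), $\tilde s$ is a symmetric equivalence of $\D$. Hence so are $s'$ and $s$, and $\D$ is symmetric h-monoidal by Lemma~\ref{lem:gluing}(i). For any cofibration $u$, the maps $s\ot\dom u$ and $s\ot\cod u$ are now acyclic h-cofibrations of $\D$. So the cofibration $s\pp u$ is a $\D$-equivalence, which is the pushout product axiom.

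Assume (c). Consider the maps between cofibrant objects that are symmetric equivalences of $\D$. This class contains $T$, contains the $\C$-equivalences by Lemma~\ref{lem:source}(i), and satisfies two-out-of-three. It is closed under tensor products with cofibrant objects because $P_Y(X\ot f)=P_{Y\ot X^{\ot n}}(f)$. It is closed under coproducts by (P3), and under pushouts along cofibrations of $\Ar(\C)$ by Lemma~\ref{lem:gluing}(iii) for $\D$. By Lemma~\ref{lem:hocolim} it is closed under homotopy colimits. This gives (b).
\end{proof}

\begin{theorem}\label{thm:locflat}
If $\D$ is monoidal and one of $\C$, $\D$ is symmetric flat, then $\D$ is symmetric h-monoidal and symmetric flat.
\end{theorem}

\begin{proof}
Let $Y\in\Sigma_n\C$. A functorial cosimplicial resolution $Y^\bullet$ of $Y$ in $\C$ inherits the action. Put $Y'=\mathrm E\Sigma_n\ot Y^\bullet$, with the diagonal action. The equivariant map $Y'\to Y$ is a $\C$-equivalence. For cofibrant $X$, either flatness assumption makes $P_{Y'}(X)\to P_Y(X)$ a $\D$-equivalence.

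Now $Y^\bullet\ot X^{\ot n}$ is a cosimplicial resolution of $Y^0\ot X^{\ot n}$. So $P_{Y'}(X)=\mathrm E\Sigma_n\ot_{\Sigma_n}(Y^\bullet\ot X^{\ot n})$ is the Bousfield--Kan formula for the homotopy orbits of this object \cite[Chapter~19]{Hirschhorn}. Since $\D$ is monoidal, it follows that $P_Y(X)$ preserves $\D$-equivalences both in $Y$ and in cofibrant $X$. The latter gives symmetric h-monoidality by Theorem~\ref{thm:loc}. The former then gives symmetric flatness by Theorem~\ref{thm:flat}(i).
\end{proof}

\section{Examples of model categories}\label{sec:examples}

\subsection{Intransitive subgroups}

Let $\C$ be the category of simplicial presheaves, of pointed simplicial presheaves, or of simplicial modules, with the usual (objectwise) weak equivalences. Coproducts, and diagonals of simplicial objects, are homotopy colimits in $\C$. For a simplicial set $K$ we write $K\cdot Y$ for the degreewise copower.

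Fix $n\ge2$. Let $O$ be the $\Sigma_n$-set of proper nonempty subsets of $\{1,\dots,n\}$, and let $K$ be its \v Cech nerve, so that $K_q=O^{q+1}$. For $H\subset\Sigma_n$, the fixed points $K^H$ are empty if $H$ is transitive. Otherwise $K$ has an $H$-fixed vertex and contracts $H$-equivariantly onto it.

\begin{lemma}\label{lem:intransitive}
Let $\D$ be a left Bousfield localization of $\C$. If $f^{\ot k}$ is a strong equivalence of $\D$ for $1\le k<n$, then $P_{K\cdot Y}(f)$ is a $\D$-equivalence for all $Y\in\Sigma_n\C$.
\end{lemma}

\begin{proof}
This map is the diagonal of $q\mapsto P_{K_q\cdot Y}(f)$. Each term is a coproduct of maps $Y\ot_Hf^{\ot n}$ with $H\subset\Sigma_k\times\Sigma_{n-k}$ and $0<k<n$. These are $\D$-equivalences, since $f^{\ot k}\ot f^{\ot(n-k)}$ and its restrictions are strong equivalences.
\end{proof}

\subsection{Simplicial presheaves and quasi-categories}

\begin{theorem}\label{thm:presheaves}
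Let $\C$ be the category of simplicial presheaves on a small category with the cartesian product, or of pointed ones with the smash product. Equip it with a monoidal model structure whose weak equivalences are objectwise and all of whose cofibrations are monomorphisms. Let $\D$ be any monoidal left Bousfield localization. Then every $\D$-equivalence is a symmetric equivalence of $\D$, and $\D$ is symmetric h-monoidal.
\end{theorem}

\begin{proof}
Monomorphisms are h-cofibrations and are preserved by pushout products, by $Y\ot-$ and by orbits. So \eqref{eq:H} holds, and by Lemma~\ref{lem:gluing}(i) it suffices to prove the first claim. Let $f$ be a $\D$-equivalence. We show by induction on $n$ that $f^{\ot n}$ is a strong equivalence. For $n=1$, the map $Y\ot f$ is objectwise equivalent to $QY\ot Qf$, which is a $\D$-equivalence because $\D$ is monoidal.

Let $n\ge2$. The diagonal $X\to X^{\ot n}$ is a monomorphism and gives a natural equivariant map
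\[
(K\cdot X^{\ot n})\sqcup_{K\cdot X}X\longrightarrow X^{\ot n}.
\]
We claim that it is an objectwise weak equivalence on $H$-fixed points for every $H\subset\Sigma_n$. Fixed points commute with pushouts along monomorphisms. If $H$ is intransitive, the claim holds because $K^H$ is contractible. If $H$ is transitive, then $K^H=\emptyset$ and $(X^{\ot n})^H=X$, so we get the identity of $X$.

The claim persists after tensoring with $Y$, since fixed points commute with $\ot$. A map of simplicial $\Sigma_n$-sets with this property realizes to an equivariant homotopy equivalence, so it is a weak equivalence on orbits. Thus $P_Y(X)$ is naturally the homotopy pushout of
\[
P_{K\cdot Y}(X)\longleftarrow(K\cdot Y)_{\Sigma_n}\ot X\longrightarrow Y_{\Sigma_n}\ot X,
\]
whose left leg is a monomorphism. All three functors send $f$ to a $\D$-equivalence, by Lemma~\ref{lem:intransitive} and the case $n=1$.
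\end{proof}

This covers the local injective model structure on any site, with or without enough points, and Rezk's cartesian model structures for complete Segal spaces and $\Theta_n$-spaces.

\begin{corollary}\label{cor:joyal}
Let $A$ be a regular skeletal Reedy category \cite[\S1]{Ara}, such as $\Delta$ or $\Theta_n$. Every cofibrantly generated cartesian model structure on presheaves of sets on $A$ whose cofibrations are the monomorphisms is symmetric h-monoidal. In particular, this holds for the Joyal model structure and for Ara's model structure for $n$-quasi-categories.
\end{corollary}

\begin{proof}
We use Cisinski's simplicial completion \cite{Cisinski}, as summarized in \cite[\S2]{Ara}. Let $\mathrm W$ be the class of weak equivalences. Let $\mathrm W_\Delta$ be the localizer on $A\times\Delta$ generated by the maps that lie in $\mathrm W$ in each simplicial degree and by the projections $X\times\Delta^1\to X$. It is the class of weak equivalences of a model structure whose cofibrations are the monomorphisms. The functor $p^*$ forming constant simplicial objects preserves and reflects weak equivalences. For $A$ as above, $\mathrm W_\Delta$ contains the objectwise weak equivalences of simplicial presheaves.

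The maps $f$ such that $Z\times f\in\mathrm W_\Delta$ for all $Z$ form a localizer containing the generators. So $\mathrm W_\Delta$ defines a monoidal localization of the injective model structure. As $p^*$ preserves products and colimits, Theorem~\ref{thm:presheaves} shows that each $P_Y$ preserves $\mathrm W$. Condition \eqref{eq:H} holds as before, since all objects are cofibrant. Now apply Lemma~\ref{lem:gluing}(i).
\end{proof}

\subsection{Simplicial modules}

Let $R$ be a commutative ring. The projective model structure on $\sMod_R$ is symmetric h-monoidal \cite[\S7.3]{PS}, and its cofibrant objects are degreewise projective. We identify its homotopy theory with the connective part of the derived category $\mathrm D(R)$. An object is \emph{$c$-connective} if its homotopy vanishes in degrees below $c$. Every left Bousfield localization of $\sMod_R$ is monoidal, because $R$ is a homotopy generator.

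There is no diagonal now, and Frobenius takes its place. For an $R/p$-module $M$, let $M\ot_{\varphi^e}X$ be the tensor product over $R$ in which $r$ acts on $M$ by $r^{p^e}$. We regard it as an $R$-module through the given action on $M$.

For $n\ge2$ and $Y\in\Sigma_n\sMod_R$, let $\tilde Y$ be the simplicial mapping cone of $K\cdot Y\to Y$, and put $\Phi_Y=P_{\tilde Y}$. There is a natural cofiber sequence
\begin{equation}\label{eq:cofiber}
P_{K\cdot Y}(X)\to P_Y(X)\to\Phi_Y(X).
\end{equation}

\begin{lemma}\label{lem:frobenius}
If $n$ is not a prime power, then $\Phi_Y\simeq0$. Let $n=p^e$, put $M_j=\pi_j\Phi_Y(R)$, and let $X$ be cofibrant.
\begin{enumerate}[(i)]
\item Multiplication by $p$ on $\Phi_Y(X)$ is zero in $\mathrm D(R)$, and $M_0=M_1=0$.
\item $\Phi_Y(X)$ has a decreasing filtration, indexed by $j\ge0$, whose $j$th stage is $j$-connective and whose $j$th graded piece is $(M_j\ot_{\varphi^e}X)[j]$.
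\item For a cofibration $X\to X'$, the cofiber of $\Phi_Y(X)\to\Phi_Y(X')$ is $\Phi_Y(X'/X)$.
\item Let $\kappa$ be a residue field of $R$ and $0\le c\le\infty$. If $\kappa\ot_RX$ is $c$-connective, then $\kappa\Lot_R\Phi_Y(X)$ is $(c+2)$-connective.
\end{enumerate}
\end{lemma}

\begin{proof}
For $H=\Sigma_k\times\Sigma_{n-k}$ with $0<k<n$, the module $\tilde Y$ is $H$-equivariantly contractible. By the transfer, multiplication by $\binom nk$ on $\Phi_Y(X)$ factors through the contractible module $\tilde Y\ot_HX^{\ot n}$. The greatest common divisor of these binomial coefficients is $p$ if $n=p^e$, and $1$ if $n$ is not a prime power. This proves the opening claim and the first half of (i).

The module $\Phi_Y(R)$ is the cone of $(K\cdot Y)_{\Sigma_n}\to Y_{\Sigma_n}$. If $Y$ is constant, this map is bijective on $\pi_0$ and has constant target, so the cone is $2$-connective. The general case follows by taking diagonals.

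For projective modules $V,V'$, the mixed terms of $(V\oplus V')^{\ot n}$ are induced from the groups $H$ above, so they contribute contractible summands to $\Phi_Y(V\oplus V')$. Also $\Phi_Y$ preserves filtered colimits. Thus $\pi_j\Phi_Y$ preserves direct sums of projective modules. It sends multiplication by $r$ on $R$ to multiplication by $r^n$. The Eilenberg--Watts argument gives a natural isomorphism
\begin{equation}\label{eq:EW}
\pi_j\Phi_Y(V)\cong M_j\ot_{\varphi^e}V.
\end{equation}
By the Eilenberg--Zilber theorem, $\Phi_Y(X)$ is equivalent to the total complex of $q\mapsto\Phi_Y(X_q)$. Filtering each $\Phi_Y(X_q)$ by its connective covers gives (ii). The sequence $X\to X'\to X'/X$ is degreewise split, so \eqref{eq:EW} also gives (iii).

For (iv), we have $\kappa\Lot_R\Phi_Y(X)=\Phi_{Q\kappa\ot Y}(X)$. The modules $M_j$ associated with $Q\kappa\ot Y$ are $\kappa$-vector spaces, and vanish unless $\kappa$ has characteristic $p$. So $M_j\ot_{\varphi^e}X$ is obtained by applying an exact functor to $\kappa\ot_RX$, and is $c$-connective. Now use (i) and (ii).
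\end{proof}

\begin{theorem}\label{thm:dimone}
Suppose that $R/p$ is zero or Noetherian of dimension at most one for every prime $p$. Then every left Bousfield localization $\D$ of $\sMod_R$ is symmetric h-monoidal.
\end{theorem}

\begin{proof}
Let $\cA$ be the class of connective objects that are $\D$-equivalent to $0$. It contains the cofibers of $\D$-equivalences and is closed under retracts, homotopy colimits and derived tensor products with connective objects. A map of connective objects whose fiber in $\mathrm D(R)$ is some $N\in\cA$ is a homotopy cobase change of $N\to0$, hence a $\D$-equivalence. In particular $\cA$ is closed under extensions.

We verify Theorem~\ref{thm:loc}(b) by induction on $n$, the case $n=1$ being clear. Let $f$ be an acyclic cofibration of $\D$ between cofibrant objects, with cokernel $C\in\cA$. By \eqref{eq:cofiber} and Lemma~\ref{lem:frobenius}(iii), $P_Y(f)$ is a homotopy cobase change of $P_{K\cdot Y}(f)$ followed by a map with cofiber $\Phi_Y(C)$. The first map is a $\D$-equivalence by Lemma~\ref{lem:intransitive}. So we may assume $n=p^e$. The object $N=\Phi_Y(C)[-2]$ is connective, and it suffices to show that $N[1]\in\cA$.

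Let $\cB$ be the class of connective $B$ with $B\Lot_RN\in\cA$. It is closed under homotopy colimits and extensions. It contains every residue field $\kappa$. Indeed, let $c$ be the lowest degree in which $\kappa\ot_RC$ has homotopy. If $c$ is finite, then $\kappa[c]$ is a retract of $\kappa\ot_RC$, so $\kappa[i]\in\cA$ for all $i\ge c$. By Lemma~\ref{lem:frobenius}(iv), $\kappa\Lot_RN$ is a sum of such objects, and it is zero if $c=\infty$.

Put $\bar R=R/p$, and let $T$ be the product of its localizations at its minimal primes. There is an exact sequence
\[
0\to I\to\bar R\to T\to J\to0.
\]
The module $T$ is a finite extension of residue fields. Since $\dim\bar R\le1$, the modules $I$ and $J$ are supported at maximal ideals, so they are filtered unions of modules of finite length. Thus $I,T,J\in\cB$. The cofiber of $T\to J$ is $(\bar R/I)[1]$, whence $\bar R[1]\in\cB$. Taking resolutions, $M[1]\in\cB$ for every $\bar R$-module $M$. It follows that $\cB$ contains the suspension of the cone of $p\colon R\to R$. By Lemma~\ref{lem:frobenius}(i), its tensor product with $N$ is $N[1]\oplus N[2]$. Hence $N[1]\in\cA$.
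\end{proof}

For $E\in\sMod_R$, let $\mathrm L_E\sMod_R$ be the localization whose weak equivalences are the maps inverted by $E\Lot_R-$. It exists by Smith's theorem \cite[\S A.2.6]{HTT}. We call $X$ \emph{$E$-acyclic} if $E\Lot_RX\simeq0$.

\begin{theorem}\label{thm:homological}
The category $\mathrm L_E\sMod_R$ is symmetric h-monoidal if and only if $R/p\ot_\varphi X$ is $E$-acyclic for every prime $p$ and every cofibrant $E$-acyclic $X$. For Noetherian $R$ this holds for every $E$.
\end{theorem}

\begin{proof}
Weak equivalences are now detected by their cofibers. So the induction in the previous proof shows that the localization is symmetric h-monoidal if all $\Phi_Y$ preserve $E$-acyclicity of cofibrant objects. The converse holds because $\Phi_Y=P_{\tilde Y}$. Let $X$ be cofibrant and $E$-acyclic.

Assume the Frobenius condition. If a connective $Z\in\mathrm D(R/p)$ is $E$-acyclic, the bar resolution writes it as a homotopy colimit of objects $R/p\Lot_RZ'$ with $Z'$ an $E$-acyclic $R$-module. So the derived pullback of $Z$ along the Frobenius of $R/p$ is $E$-acyclic. By induction on $e$, $R/p\ot_{\varphi^e}X$ is $E$-acyclic. Resolving $M$, so is $M\ot_{\varphi^e}X$ for every $R/p$-module $M$. By Lemma~\ref{lem:frobenius}(ii), $E\Lot_R\Phi_Y(X)$ is $j$-connective for all $j$, hence zero.

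For the converse take $n=p$ and $Y=R[\Sigma_p/C_p]$, where $C_p$ is generated by a $p$-cycle. It acts freely on $K$, so $M_2=\mathrm H_1(C_p;R)=R/p$. Suppose that $Z=E\Lot_R(R/p\ot_\varphi X)$ is nonzero, with lowest homotopy in degree $c$. The graded pieces of $E\Lot_R\Phi_Y(X)$ are $(M_j\Lot_{R/p}Z)[j]$ for $j\ge2$, and the $j$th is $(c+j)$-connective. Thus $\pi_{c+2}(E\Lot_R\Phi_Y(X))=\pi_cZ\ne0$.

Finally let $R$ be Noetherian. An object of $\mathrm D(R)$ vanishes if its derived tensor product with each residue field $\kappa$ does \cite[Lemma~2.12]{Neeman}. By the K\"unneth formula one of $\kappa\Lot_RE$ and $\kappa\ot_RX$ is zero. In either case $\kappa\Lot_RE\Lot_R\Phi_Y(X)\simeq0$, using Lemma~\ref{lem:frobenius}(iv) in the second.
\end{proof}

\begin{example}
Let $R=\mathbf F_p[x_1,x_2,\dots]/(x_1^p,x_2^p,\dots)$, a ring of the kind studied in \cite{NeemanOddball}. Let $E$ be the colimit of $R\xrightarrow{x_1}R\xrightarrow{x_2}\cdots$. It is flat, it is nonzero since $x_1\cdots x_i\ne0$ for all $i$, and $E\ot_R\mathbf F_p=0$. But $\pi_0(R\ot_\varphi Q\mathbf F_p)=R/(x_1^p,x_2^p,\dots)=R$. So $\mathrm L_E\sMod_R$ is not symmetric h-monoidal.
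\end{example}

\subsection{A counterexample in dimension two}

We now show that the bound in Theorem~\ref{thm:dimone} is sharp.

\begin{theorem}\label{thm:dimtwo}
There are a field $k'$ of characteristic $2$ and a map $f$ between cofibrant simplicial $k'[x,y]$-modules such that $\Sym^2f$ is not an $f$-local equivalence. Hence the monoidal localization $\mathrm L_f\sMod_{k'[x,y]}$ is not symmetric h-monoidal.
\end{theorem}

Fix a countably infinite field $k$ of characteristic $2$. The proof uses one construction for each variable. The first encodes a configuration of subspaces in a torsion-free module, a technique from abelian group theory \cite{Butler}.

\begin{lemma}\label{lem:x}
There are countable torsion-free $k[x]$-modules $X\subset X'$ and $N_1$ with the following properties.
\begin{enumerate}[(i)]
\item Restriction $\Hom(X',N_1\ot_kE)\to\Hom(X,N_1\ot_kE)$ is bijective for every $k$-vector space $E$.
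\item There is a symmetric bilinear map $\beta\colon X'\times X'\to N_1$ that is alternating on $X$ but not on $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V'=V\oplus U$ be a $k$-vector space with $\dim V=3$ and $\dim U=2$. Put
\[
W=\Sym^2V'/\langle v^2:v\in V\rangle=\Lambda^2V\oplus(V\ot U)\oplus\Sym^2U.
\]
We need three facts about multiplication $V'\times V'\to W$.

(a) \emph{If $\ell\subset V'$ has dimension at most one and $Vw\subset\ell V'$, then $w\in\ell$.} Project to $\Lambda^2(V'/\ell)$ and use that the image of $V$ in $V'/\ell$ has dimension at least two.

(b) \emph{A linear map $h\colon V\to W$ with $h(v)\in vV'$ for all $v$ is multiplication by an element of $V'$.} Its third component is zero. Its second component sends each $v$ into $v\ot U$, so it is $v\mapsto v\ot u$ for a fixed $u$. Its first component satisfies $v\wedge h_1(v)=0$. Under $\Lambda^2V\cong V^*$ such maps are the alternating forms on $V$. These form a space of dimension three, so they are exactly the multiplications by elements of $V$.

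(c) \emph{The same holds for linear maps $h\colon V'\to W$.} By (b) we may assume $h(V)=0$. Let $0\ne u\in U$ and write $h(u)=u(v'+u')$ with $v'\in V$, $u'\in U$. For each nonzero $v\in V$ we can also write $h(u)=h(u+v)=(u+v)(v''+u'')$. The third components give $u''=u'$. The second give $u'=cu$ and $v''=v'+cv$ for a scalar $c$. The first then give $v\wedge v'=0$. As $v$ is arbitrary, $v'=0$ and $h(u)=c(u)u^2$. For a basis $u_1,u_2$ of $U$, linearity at $u_1+tu_2$ yields $t\,c(u_2)=t^2c(u_1)$ for all $t\in k$. Hence $h=0$.

Choose pairwise disjoint infinite subsets $Z_\ell\subset k$, indexed by the lines $\ell\subset V'$. Given a finite-dimensional space $L$ with subspaces $L_\ell$, let $L^\sharp\subset L\ot_kk(x)$ be the $k[x]$-module of rational functions whose poles on the affine line lie in $\bigcup Z_\ell$, and whose polar part at each $a\in Z_\ell$ has coefficients in $L_\ell$. Put
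\[
X'=V'^\sharp,\quad X=V^\sharp,\quad N_1=W^\sharp,\qquad\text{where}\quad V'_\ell=\ell,\quad V_\ell=\ell\cap V,\quad W_\ell=\ell V'.
\]
Multiplication defines a map $\beta$ satisfying (ii).

Let $L$ be $V$ or $V'$. A homomorphism $h\colon L^\sharp\to N_1$ is given by a rational function with values in $\Hom_k(L,W)$. For $v\in L_\ell$, applying $h$ to $v/(x-a)$ shows that $h(a)v\in W_\ell$ for all $a\in Z_\ell$ at which $h$ is regular. There are infinitely many such $a$, so $hv\in W_\ell\ot k(x)$. These are $k$-linear conditions, so by (b) or (c), $h$ is multiplication by some $w\in V'\ot k(x)$. Since $Vw\subset N_1$, (a) shows that $w$ is unique and lies in $X'$. Thus $\Hom(X',N_1)=X'=\Hom(X,N_1)$. This gives (i), because a map from a module of finite rank to a direct sum of torsion-free modules lands in a finite subsum.
\end{proof}

For the second variable, let $k'=k(a_s,t_s:s\in S)$ be purely transcendental, with $S$ uncountable. Define $k'[y]$-submodules of $k'(y)^2$ by
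\[
B=\Bigl\langle e_1,\ e_2,\ \frac{e_1+t_se_2}{y-a_s}\ (s\in S)\Bigr\rangle,\qquad
N_2=\Bigl\langle e_1,\ e_2,\ \frac{e_1+t_s^2e_2}{(y-a_s)^2}\ (s\in S)\Bigr\rangle.
\]
The module $B$ is flat. Hence its Frobenius pullback $\varphi^*B$ is torsion-free, and is identified with $N_2$.

\begin{lemma}\label{lem:y}
Let $G$ be an additive endofunctor of $k$-vector spaces that preserves $\aleph_1$-filtered colimits. Let $k'[y]$ act on $G(N_2)$ by functoriality. Then $\Hom_{k'[y]}(B,G(N_2))=0$.
\end{lemma}

\begin{proof}
Injections of vector spaces split, so $G$ preserves them. For countable $S_0\subset S$ put $k_0=k(a_s,t_s:s\in S_0)$ and $N_0=N_2\cap k_0(y)^2$. These subspaces form an $\aleph_1$-filtered system with union $N_2$. Given $h\colon B\to G(N_2)$, choose $S_0$ such that $h(e_1),h(e_2)\in G(N_0)$, and choose $s\notin S_0$. We claim that the $k$-linear map
\[
\theta\colon N_0\oplus N_0\to N_2/(y-a_s)N_2,\qquad(n_1,n_2)\mapsto n_1+t_sn_2,
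\]
is injective. Write $n_i=\alpha_ie_1+\gamma_ie_2$. The coefficients lie in $k_0(y)$, so they are regular at $a_s$. The localization of $N_2$ at $(y-a_s)$ has the basis $e_2$, $(e_1+t_s^2e_2)/(y-a_s)^2$. If $\theta(n_1,n_2)=0$, the coefficient of $e_2$ in this basis gives
\[
\gamma_1(a_s)+t_s\gamma_2(a_s)+t_s^2\alpha_1(a_s)+t_s^3\alpha_2(a_s)=0.
\]
As $a_s,t_s$ are algebraically independent over $k_0$, the claim follows.

Now $h(e_1)+t_sh(e_2)$ is divisible by $y-a_s$, so the injective map $G(\theta)$ kills $(h(e_1),h(e_2))$. Hence $h(e_1)=h(e_2)=0$. Nonzero elements of $k'[y]$ act injectively on $N_2$, thus on $G(N_2)$, and therefore $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimtwo}]
Over $R=k[x]\ot_kk'[y]=k'[x,y]$, consider
\[
f\colon M=X\ot_kB\longrightarrow M'=X'\ot_kB,\qquad N=N_1\ot_kN_2.
\]
The modules $M$ and $M'$ are flat. By Lazard's theorem their tensor squares and symmetric squares agree with the derived ones. So we may work with $f$ in place of a cofibrant replacement.

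First we show that $N[1]$ is $f$-local, i.e., that $\Ext^i_R(f,N)$ is bijective for $i=0,1$. For $L=X$ or $X'$ put $G_L^j(E)=\Ext^j_{k[x]}(L,N_1\ot_kE)$. These functors preserve $\aleph_1$-filtered colimits because $L$ is countable. We have
\[
\RHom_R(L\ot_kB,N)=\RHom_{k'[y]}\bigl(B,\RHom_{k[x]}(L,N_1\ot_kN_2)\bigr).
\]
In the resulting spectral sequence the terms $\Hom(B,G^j_L(N_2))$ vanish by Lemma~\ref{lem:y}. Hence
\[
\Hom_R(L\ot_kB,N)=0,\qquad\Ext^1_R(L\ot_kB,N)=\Ext^1_{k'[y]}(B,G^0_L(N_2)).
\]
Since $G^0_{X'}\to G^0_X$ is an isomorphism by Lemma~\ref{lem:x}(i), $N[1]$ is $f$-local.

For a flat module $L$ over a ring of characteristic $2$, let $A(L)$ be the homotopy orbits of $\Sigma_2$ on $L\ot L$. Then $\pi_0A(L)=\Sym^2L$. Moreover $\pi_1A(L)$, the quotient of the invariants by the norms, is identified with $\varphi^*L$ via $l\mapsto[l\ot l]$. This is clear for free modules and follows in general from Lazard's theorem. Since $k'[y]$ is hereditary, $A(B)$ is the sum of its shifted homotopy modules. So there is a map $\sigma\colon A(B)\to N_2[1]$ that is the identity on $\pi_1$. Using the symmetric form $\beta$, define
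\[
\xi\colon A(M')\xrightarrow{\ \beta\ }N_1\ot_kA(B)\xrightarrow{\ \sigma\ }N[1].
\]
On $\pi_1$ it sends the generator $[(v\ot b)\ot(v\ot b)]$ to $\beta(v,v)\ot[b\ot b]$. By Lemma~\ref{lem:x}(ii), $\pi_1\xi\ne0$, whereas $\pi_1(\xi\circ A(f))=0$. The latter means that $\xi\circ A(f)$ factors through a map $\eta\colon\Sym^2M\to N[1]$.

Suppose that $\Sym^2f$ is an $f$-local equivalence. Then $\eta$ extends to $\eta'\colon\Sym^2M'\to N[1]$. The maps $\xi$ and $A(M')\to\Sym^2M'\xrightarrow{\eta'}N[1]$ agree after composition with $A(f)$. But $A(f)$ is an $f$-local equivalence, being a homotopy colimit of such, so these two maps are equal in $\mathrm D(R)$. This contradicts $\pi_1\xi\ne0$. The last assertion follows from Lemma~\ref{lem:source}(i).
\end{proof}

\subsection{Complete modules}\label{sec:complete}

We finish by showing that Theorem~\ref{thm:flat} applies beyond the pretty small case and that its hypotheses are needed.

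Let $R=\Q[[x_1,\dots,x_d]]$ and let $\cA_d$ be the category of $L$-complete $R$-modules \cite[Appendix~A]{HS}. It is a locally presentable, exact, reflective abelian subcategory of $\Mod_R$. It is closed symmetric monoidal, and its unit $R$ is a projective generator. A coproduct of copies of $R$ is the module of families tending to zero. For $d=1$, the torsion-free objects are projective, and the reflector kills $x_1$-divisible modules. The behavior of coproducts in $\cA_d$ is known \cite{Hovey}; we include the short verifications.

Let $\cN_d=\Ch_{\ge0}(\cA_d)$ and $\cV=\Ch_{\ge0}(\Mod_\Q)$, with their projective model structures. The generating (acyclic) cofibrations of $\cN_d$ are obtained from those of $\cV$ by applying $R\ot-$. In both categories monomorphisms are h-cofibrations. In a $\Q$-linear category $Y\ot_Gg$ and $y\pp_Gg$ are retracts of $Y\ot g$ and $y\pp g$, so we can ignore coinvariants when verifying the two properties.

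Writing $x=x_1$, consider the acyclic complexes
\[
A_i=(R\xrightarrow{x^i}R\to R/x^i)\in\cN_1\qquad(i\ge0)
\]
in degrees $2,1,0$, with the monomorphisms $\alpha_i=(1,x,x)\colon A_i\to A_{i+1}$. Their colimit in $\cN_1$ is $A_\infty=R[2]$, which is not acyclic. By \cite[Lemma~2.2]{PS}, $\cN_1$ is not pretty small.

\begin{proposition}\label{prop:complete}
Each $\cN_d$ is symmetric h-monoidal and has symmetric flat generating cofibrations. The category $\cN_1$ is symmetric flat, but $\cN_2$ is not.
\end{proposition}

\begin{proof}
Cofibrations are degreewise split monomorphisms, and acyclic ones are also chain homotopy equivalences. Both properties survive tensoring with any $Y$, which gives symmetric h-monoidality. A pushout product $g$ of generating cofibrations has a shift of $R$ as its cokernel. So the cone of $y\pp g$ is quasi-isomorphic to a shift of the cone of $y$, and the generators are symmetric flat. By Theorem~\ref{thm:flat} it remains to decide whether coproducts preserve quasi-isomorphisms.

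For $d=1$ every object has a projective resolution of length one. A coproduct of projectives embeds in their product, so a coproduct of such resolutions is again a resolution. Thus coproducts are exact.

For $d=2$ consider the Koszul resolutions of the modules $R/(x_1^i,x_2^i)$, $i\ge1$. The family $((x_2^i,-x_1^i))_i$ tends to zero and is a $1$-cycle in their coproduct. Its only preimage in the product is a constant family of units, which does not tend to zero. So the coproduct is not a resolution.
\end{proof}

\begin{proposition}\label{prop:generators}
There is a left proper combinatorial symmetric monoidal model category $\C$, with cofibrant unit and with weak equivalences stable under coproducts, that is neither flat nor h-monoidal, although its generating (acyclic) cofibrations form a symmetric flat and (acyclic) symmetric h-monoidal set.
\end{proposition}

\begin{proof}
Let $\cV'$ be a copy of $\cV$ in which all maps are weak equivalences and the cofibrations are the isomorphisms. Let $\cM=\operatorname{Fun}(\omega^{\mathrm{op}},\cV)$, with linearized representables $h_i$ and canonical maps $u_i\colon h_i\to h_{i+1}$. Give $\cM$ the model structure in which all maps are weak equivalences and the cofibrations are generated by the maps $u_i\pp c$, for $c$ a generating cofibration of $\cV$. Let $F\colon\cM\to\cN_1$ be the cocontinuous $\cV$-linear functor with $F(u_i)=\alpha_i$.

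Put $\C=\cV\times\cV'\times\cM\times\cN_1$, with the product model structure. Define the tensor product factor by factor. The factor $\cV$ acts on all four factors in the usual way. The product of $v\in\cV'$ and $m\in\cM$, in either order, is $v\ot F(m)\in\cN_1$. All other products among the last three factors are zero. Triple products among those factors then vanish, so this is a symmetric monoidal structure. It is cocontinuous in each variable, hence closed.

Take as generators the union of the generators of the factors. A nonzero iterated pushout product $g$ of generators has one of the forms $c$, $R\ot c$ or $u_i\pp c$, with $c$ a cofibration of $\cV$. In the first two cases $c$ is acyclic if one of the factors of $g$ is. This gives the pushout product axiom.

In the first two cases, each component of $Y\ot g$ is of the form $Z\ot c$, which is an h-cofibration and is acyclic if $c$ is. For a weak equivalence $y$, the components of $y\pp g$ in $\cV$ and $\cN_1$ are quasi-isomorphisms, by the argument in Proposition~\ref{prop:complete}. In the third case only the components in $\cN_1$ matter, since those in $\cV$ are zero. That of $Y\ot g$ is $Y_{\cV'}\ot(\alpha_i\pp c)$. Coproducts in $\cA_1$ are exact, so this is a monomorphism between acyclic complexes. Consequently that of $y\pp g$ is a map between acyclic complexes. This proves the claims about generators.

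The map $s\colon h_0\to\operatorname{colim}h_i$ is an acyclic cofibration. For $Y=\Q\in\cV'$, the map $Y\ot s$ is $A_0\to A_\infty$, which is not a weak equivalence. So $\C$ is not h-monoidal. Since $0\to Y$ is a weak equivalence and $(0\to Y)\pp s=Y\ot s$, it is not flat either.
\end{proof}

\end{document}
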